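\documentclass[12pt]{amsart}

\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[An optimal maximum principle for vector fields]{An optimal maximum principle for vector fields under volume growth conditions, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we find the best upper bound for a function $f$, bounded from above on a complete Riemannian manifold of prescribed volume growth, when some vector field $X$ satisfies $\Div X\geq af$ and $\langle\nabla f,X\rangle\geq L(|X|)$. Both the growth rate and the Young function $L$ are arbitrary, and $X$ may be unbounded. The bound comes from a comparison theorem which reduces the problem to dimension one and also covers unbounded $f$. Two choices of $L$ give the maximum principle of Al\'\i as, Caminha and do Nascimento and Grigor'yan's volume test. Other choices give sharp integral tests for the $p$-Laplacian and for inequalities with gradient terms. We also obtain Bernstein-type results and optimal height estimates for graphs.
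\end{abstract}

\maketitle

\section{Introduction}

Many rigidity questions in Differential Geometry lead to a differential inequality in divergence form on a noncompact manifold, and one then needs a substitute for the classical maximum principle. Al\'\i as, Caminha and do Nascimento found one which depends only on the volume $V(t)$ of geodesic balls (Theorem 2.1 in \cite{ACN}). They consider a function $f$ and a vector field $X$ with $|X|<c$, $\langle\nabla f,X\rangle\geq0$ and $\Div X\geq af$, where $a>0$. They show that $f\leq0$ if $V$ grows polynomially, and that $f\leq c\beta/a$ if $V(t)=O(e^{\beta t})$.

In this paper we allow unbounded vector fields and any growth rate $V=O(\sigma)$. We merge the first two hypotheses above into
$$\langle\nabla f,X\rangle\geq L(|X|),$$
where $L$ is convex; the setting of \cite{ACN} corresponds to $L=0$ on $[0,c]$ and $L=+\infty$ beyond $c$. Put $\ell(s)=L(s)/s$ and let $h$ be the greatest convex minorant of $\log\sigma$. If $f$ is bounded from above, which is automatic in the setting of \cite{ACN}, we prove that
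\begin{equation}\label{eq:intro}
af\leq\sup\Big\{\kappa>0;\ \int^{+\infty}\ell\Big(\frac{\kappa}{h'(t)}\Big)dt<+\infty\Big\},
\end{equation}
with $\sup\emptyset=0$ (see Theorem \ref{thm:main}). For every $L$ and $\sigma$ this is the best possible constant (Theorem \ref{thm:sharp}). Behind \eqref{eq:intro} lies a comparison result, Theorem \ref{thm:comparison}: each solution of $\Div X\geq\kappa$, whether $f$ is bounded or not, has a one-dimensional counterpart for which neither the volume nor the function grows faster.

Let us relate this to earlier work. For $X=\nabla f$ and $L(s)=s^2$, we recover the theorem of Grigor'yan \cite{G86} that $\int^{+\infty}t\,dt/\log(e+V(t))=+\infty$ implies stochastic completeness, which by Pigola, Rigoli and Setti \cite{PRS03} is the weak maximum principle for $\Delta$. In this linear theory the volume was recently replaced by a capacity, by Gu, Hao, Huang and Sun \cite{GHHS} on graphs and by Ding, Huang, Liu and Zhou \cite{DHLZ} for Dirichlet forms. For quasilinear operators, the best general criteria known to us are those of Rigoli, Salvatori and Vignati \cite{RSV}, Pigola, Rigoli and Setti \cite{PRS05}, and Bianchini, Mari, Pucci and Rigoli \cite{BMPR}. For the $p$-Laplacian they require $\liminf t^{-p}\log V(t)<+\infty$.

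In Section \ref{sec:pde} we replace this last requirement by the weaker, and sharp, condition
$$\int^{+\infty}\Big(\frac{t}{\log(e+V(t))}\Big)^{\frac1{p-1}}dt=+\infty,$$
in which $V$ may even be replaced by the $p$-capacity (Corollary \ref{cor:plap}). We know of no earlier proof of this test for $p\neq2$. Weights and gradient terms are allowed as well (Theorem \ref{thm:pde}), and this settles a critical case left open by Qin, Sun and Xiao \cite{QSX} (Corollary \ref{cor:QSX}). In Section \ref{sec:bernstein} we extend the Bernstein-type theorems of \cite{ACN} to unbounded second fundamental forms and superexponential volume growth. Finally, in Section \ref{sec:graphs} we estimate the height of graphs with positive mean curvature, optimally up to an additive constant.

\section{The maximum principle}

Let $M$ be a connected noncompact Riemannian manifold. We fix a measure $d\mu=w\,dM$, with $0\leq w\in L^1_{\rm loc}(M)$, and a proper locally Lipschitz function $\rho:M\to[0,+\infty)$, and write $B_R=\{\rho<R\}$. Pointwise relations and suprema are understood up to $\mu$-null sets. The {\em standard case} is that of a complete $M$, with $\mu=\vol$ and $\rho=r$, the distance from a point $o$. For complete $M$ we set $V(t)=\vol(B(o,t))$. We write $g\in L^1(+\infty)$ if $g$ is integrable on some half-line $(t_0,+\infty)$, and $\kappa/0=+\infty$ for $\kappa>0$.

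In this section, $f\in W^{1,p}_{\rm loc}(M)\cap L^\infty_{\rm loc}(M)$ for some $1<p<\infty$, and $X$ is a measurable vector field with $w|X|\in L^{p/(p-1)}_{\rm loc}(M)$. A {\em test function} is a nonnegative, bounded, compactly supported element of $W^{1,p}(M)$. Given a measurable set $\Omega\subset M$ and $g\in L^1_{\rm loc}(\mu)$, we say that {\em $\Div X\geq g$ on $\Omega$ with no outflow} if
\begin{equation}\label{eq:weak}
\int_\Omega\big(g\xi+\langle X,\nabla\xi\rangle\big)d\mu\leq0
\end{equation}
for every test function $\xi$ on $M$. By mollification, smooth $\xi$ suffice. For smooth data and $\mu=\vol$, this holds whenever $\Div X\geq g$ on $\Omega$ and $\Omega$ is {\em stable under the flow of $X$}, that is, no integral curve leaves $\Omega$ in positive time (Lemma \ref{lem:outflow}).

A {\em Young function} is a convex, lower semicontinuous $L:[0,+\infty)\to[0,+\infty]$ with $L(0)=0$, which is finite near $0$ and not identically zero. We put $L(s)=0$ for $s<0$. The function $\ell(s)=L(s)/s$ is nondecreasing on $(0,+\infty)$, with limit $\ell(+\infty)>0$. Our structural hypothesis is
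\begin{equation}\label{eq:structure}
\langle\nabla f,X\rangle\geq L(\langle X,\nabla\rho\rangle).
\end{equation}
In the standard case it follows from $\langle\nabla f,X\rangle\geq L(|X|)$.

Let $\sigma:[0,+\infty)\to[1,+\infty)$ be continuous and nondecreasing, with $\sigma(0)=1$. As in \cite{ACN}, $\Omega$ has {\em volume growth like $\sigma$} if $\mu(\Omega\cap B_R)=O(\sigma(R))$. Let $h$ be the greatest convex minorant of $\log\sigma$, let $h'$ be its right derivative, and let $\mathcal C=\{h=\log\sigma\}$. Then $h$ is continuous and nondecreasing, $h(0)=0$, $h$ is affine on each component of the complement of $\mathcal C$, and
$$\beta:=\liminf_{t\to+\infty}\frac{\log\sigma(t)}{t}=\lim_{t\to+\infty}h'(t)\in[0,+\infty].$$
Finally, with $\sup\emptyset=0$, we set
$$\kappa_*=\sup\{\kappa>0;\ \ell(\kappa/h')\in L^1(+\infty)\}.$$

\begin{theorem}\label{thm:main}
Let $\Omega\subset M$ have volume growth like $\sigma$, and assume that $\Div X\geq af$ on $\Omega$ with no outflow, for some $a>0$.
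\begin{enumerate}[$(a)$]
\item If $\langle\nabla f,X\rangle\geq0$ and $\langle X,\nabla\rho\rangle\leq c$ on $\Omega$, for some $c>0$, then $f\leq c\beta/a$ on $\Omega$.
\item If \eqref{eq:structure} holds on $\Omega$ for a Young function $L$, and $\sup_\Omega f<+\infty$, then $f\leq\kappa_*/a$ on $\Omega$.
\item We have $\kappa_*=0$, so that $(b)$ reads $f\leq0$, if and only if
\begin{equation}\label{eq:test}
\ell\Big(\frac{\delta t}{\log\sigma(t)}\Big)\notin L^1(+\infty)\quad\text{for every }\delta>0.
\end{equation}
\end{enumerate}
\end{theorem}

Item (a), with $\Omega=M\setminus K$, contains both parts of Theorem 2.1 of \cite{ACN} and is a mild extension of it. The substance lies in (b) and (c), and in the following comparison theorem.

\begin{theorem}\label{thm:comparison}
Let $D\subset M$ be measurable, $\kappa>0$ and $\alpha\in\mathbb R$. Assume that $f\geq\alpha$ and \eqref{eq:structure} hold on $D$, and that $\Div X\geq\kappa$ on $D$ with no outflow. Set
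$$m(R)=\mu(D\cap B_R),\qquad S(R)=\sup_{D\cap B_R}f,$$
and let $m(r_0)>0$. Then there is a measurable $P:(r_0,+\infty)\to[0,+\infty)$ such that, for every $R>r_0$,
\begin{equation}\label{eq:comparison}
\int_{r_0}^RP\,dt\leq\log\frac{m(R)}{m(r_0)}\quad\text{and}\quad\int_{r_0}^R\ell\Big(\frac\kappa P\Big)dt\leq S(R)-\alpha.
\end{equation}
\end{theorem}

The statement is suggested by the observation, made in \cite{ACN}, that the flow of $X$ expands volume exponentially. One may think of $\kappa/P(t)$ as the mean speed at which the flow crosses $\{\rho=t\}$: slow motion costs volume, while fast motion increases $f$. Flow lines are also used in \cite{GHHS}, for the linear problem on graphs. Our proof uses no flow, and rests instead on convex duality and a single test function. We need two lemmas.

\begin{lemma}\label{lem:outflow}
\begin{enumerate}[$(a)$]
\item If $\mu=\vol$, $X$ is of class $C^1$ and $\Omega$ is stable under the flow of $X$, then \eqref{eq:weak} holds with $g=\Div X$.
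\item If \eqref{eq:weak} holds and $\langle\nabla f,X\rangle\geq0$ on $\Omega$, then \eqref{eq:weak} also holds with $\Omega\cap\{f>\alpha\}$ in place of $\Omega$, for every $\alpha\in\mathbb R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\xi$ be a smooth test function and $\Phi_t$ the flow of the compactly supported field $\xi X$. Its forward orbits are contained in those of $X$, so $E=\Omega\cap\operatorname{supp}\xi$ satisfies $\Phi_t(E)\subset E$ for $t\geq0$. Hence
$$0\geq\frac d{dt}\Big|_{t=0}\vol(\Phi_t(E))=\int_\Omega\Div(\xi X)\,dM.$$

(b) Let $\zeta_j(t)=\min\{1,(j(t-\alpha)-1)_+\}$, which increases with $j$ to the characteristic function of $(\alpha,+\infty)$. Insert $\xi\zeta_j(f)$ in \eqref{eq:weak}, discard the nonnegative term $\xi\zeta_j'(f)\langle\nabla f,X\rangle$, and let $j\to+\infty$.
\end{proof}

\begin{lemma}\label{lem:key}
In the setting of Theorem \ref{thm:comparison}, let $r_0<r_1<\dots<r_N$. For $1\leq k\leq N$ let $\lambda_k,\nu_k>0$, and put $H_k=\sum_{j\geq k}\lambda_j$ and $A_k=\sum_{j\geq k}\nu_j$. Suppose that $\varepsilon_1\geq\dots\geq\varepsilon_N\geq0$ satisfy
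\begin{equation}\label{eq:affine}
\langle A_k\nabla f-\varepsilon_k\nabla\rho,X\rangle\geq-\kappa H_k\quad\text{on }D,\quad 1\leq k\leq N.
\end{equation}
Then
\begin{equation}\label{eq:key}
\sum_{k=1}^N\varepsilon_k(r_k-r_{k-1})\leq\sum_{k=1}^N\Big(\lambda_k\log\frac{m(r_k)}{m(r_0)}+\nu_k\big(S(r_k)-\alpha\big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be the left hand side of \eqref{eq:key} minus the right hand side, and suppose that $Z>0$. Write $m_k=m(r_k)$, $q_k=m_0/m_k\in(0,1]$ and $\varepsilon_{N+1}=0$. For $1\leq k\leq N$, define on $M$
$$y_k=\nu_k\min\{f-S(r_k),0\}+(\varepsilon_k-\varepsilon_{k+1})(r_k-\rho)+\lambda_k\log q_k,$$
$$z_k=\sum_{j\geq k}y_j,\qquad b_k=\sum_{j\geq k}\lambda_jq_j,\qquad\psi_k=H_ke^{z_k/H_k}-b_k,$$
and let $\psi_{N+1}=0$. These functions have three properties.

First, on $\{\rho\geq r_k\}$ we have $y_k\leq\lambda_k\log q_k$. Since $H_k=H_{k+1}+\lambda_k$, the convexity of the exponential gives there
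$$H_ke^{z_k/H_k}\leq H_{k+1}e^{z_{k+1}/H_{k+1}}+\lambda_kq_k,$$
the first term on the right being absent if $k=N$. That is,
\begin{equation}\label{eq:order}
\psi_k\leq\psi_{k+1}\quad\text{on }\{\rho\geq r_k\}.
\end{equation}

Second, on $D\cap B_{r_k}$ we have $f\leq S(r_j)$ for all $j\geq k$. Recall that the gradients of two Sobolev functions agree almost everywhere on the set where the functions agree. Thus $\nabla z_k=A_k\nabla f-\varepsilon_k\nabla\rho$ on $D\cap B_{r_k}$, and \eqref{eq:affine} yields
\begin{equation}\label{eq:sub}
\kappa\psi_k+\langle\nabla\psi_k,X\rangle\geq-\kappa b_k\quad\text{on }D\cap B_{r_k}.
\end{equation}

Third, on $D\cap B_{r_0}$ we have $f\geq\alpha$ and $\rho<r_0$, so that $z_1\geq Z$ after a summation by parts. Therefore
\begin{equation}\label{eq:theta}
\psi_1\geq\theta:=H_1e^{Z/H_1}-b_1>H_1-b_1\geq0\quad\text{on }D\cap B_{r_0}.
\end{equation}

Now let
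$$\xi=\min\big\{\theta,\max\{\psi_1,\dots,\psi_{N+1}\}\big\}.$$
By \eqref{eq:order}, $\xi$ vanishes outside $B_{r_N}$, so it is a test function. By \eqref{eq:theta}, $\kappa\xi+\langle\nabla\xi,X\rangle=\kappa\theta$ on $D\cap B_{r_0}$. By \eqref{eq:order} again, at each point of $B_{r_j}\setminus B_{r_{j-1}}$ the function $\xi$ equals $\theta$, $0$, or some $\psi_k$ with $j\leq k\leq N$. As $b_k\leq b_j$ for such $k$, \eqref{eq:sub} gives $\kappa\xi+\langle\nabla\xi,X\rangle\geq-\kappa b_j$ on $D\cap(B_{r_j}\setminus B_{r_{j-1}})$. Since $\Div X\geq\kappa$ on $D$ with no outflow, we conclude that
\begin{align*}
0&\geq\theta m_0-\sum_{j=1}^Nb_j(m_j-m_{j-1})\\
&=\theta m_0-\sum_{k=1}^N\lambda_kq_k(m_k-m_0)=m_0(\theta-H_1+b_1).
\end{align*}
This contradicts \eqref{eq:theta}.
\end{proof}

From now on, once $\kappa$ is fixed, we write $\Lambda(x)=\ell(\kappa/x)$ for $x\geq0$. The function $L$ is the supremum of its affine minorants $\varepsilon s-H$ with $\varepsilon,H\geq0$, so $\Lambda(x)$ is the supremum of the corresponding functions $\varepsilon-Hx/\kappa$. Hence $\Lambda$ is convex, nonincreasing and lower semicontinuous. It is also nonnegative, finite for large $x$, and $\Lambda(0)>0$.

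\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Fix a finite set $\Pi=\{r_0<r_1<\dots<r_N\}$ and let $d_j=r_j-r_{j-1}$. Let $\mathcal K$ be the set of $(x,y)\in\mathbb R^N\times\mathbb R^N$ for which there are $P_1,\dots,P_N\geq0$ with
$$\sum_{j\leq k}d_jP_j\leq x_k,\qquad\sum_{j\leq k}d_j\Lambda(P_j)\leq y_k,\qquad1\leq k\leq N.$$
This set is nonempty and convex. It is closed, because $P_j\leq x_N/d_j$ and $\Lambda$ is lower semicontinuous. We claim that it contains the point $(x^0,y^0)$ given by $x^0_k=\log(m(r_k)/m(r_0))$ and $y^0_k=S(r_k)-\alpha$.

Otherwise, there are $\lambda,\nu\in\mathbb R^N$ such that
\begin{equation}\label{eq:separation}
\lambda\cdot x^0+\nu\cdot y^0<\inf_{(x,y)\in\mathcal K}(\lambda\cdot x+\nu\cdot y).
\end{equation}
Since $\mathcal K$ is stable under adding nonnegative vectors, all $\lambda_k,\nu_k$ are nonnegative. Since $\mathcal K$ lies in the nonnegative orthant, we may increase them slightly and assume that they are positive. With $H_k$ and $A_k$ as in Lemma \ref{lem:key}, the right hand side of \eqref{eq:separation} equals $\sum_kd_k\varepsilon_k$, where
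$$\varepsilon_k=\inf_{x\geq0}\big(H_kx+A_k\Lambda(x)\big).$$
These numbers are finite, nonnegative and nonincreasing in $k$. Choosing $x=\kappa/s$ gives $\varepsilon_ks\leq\kappa H_k+A_kL(s)$ for $s>0$, and this is trivial for $s\leq0$. So \eqref{eq:structure} implies \eqref{eq:affine}, and \eqref{eq:key} contradicts \eqref{eq:separation}. The claim follows.

Next, let $\mathcal T$ be the space of all functions $T$ on $[r_0,+\infty)$ such that $0\leq T(R)\leq\log(m(R)/m(r_0))$ for every $R$. It is compact in the product topology. Let $\mathcal T_\Pi$ consist of those $T\in\mathcal T$ which are nondecreasing on $\Pi$ and satisfy
\begin{equation}\label{eq:discrete}
\sum_{j\leq k}d_j\Lambda\Big(\frac{T(r_j)-T(r_{j-1})}{d_j}\Big)\leq S(r_k)-\alpha,\qquad1\leq k\leq N.
\end{equation}
This set is closed. It is nonempty by the claim: take $T(r_k)=\sum_{j\leq k}d_jP_j$, and $T=0$ elsewhere. By the convexity of $\Lambda$, $\mathcal T_{\Pi'}\subset\mathcal T_\Pi$ whenever $\Pi\subset\Pi'$. Hence some $T$ belongs to all the $\mathcal T_\Pi$.

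This $T$ is nondecreasing, so $P=T'$ exists almost everywhere and $\int_{r_0}^RP\leq T(R)$, which gives the first inequality in \eqref{eq:comparison}. Along partitions of $[r_0,R]$ with mesh tending to zero, the difference quotients in \eqref{eq:discrete}, seen as step functions, converge to $P$ almost everywhere. Fatou's lemma and the lower semicontinuity of $\Lambda$ give the second inequality.
\end{proof}

\begin{corollary}\label{cor:growth}
In the setting of Theorem \ref{thm:comparison}, let $D$ have volume growth like $\sigma$. Let $r_1\in\mathcal C$ be such that $r_1\geq r_0$, $h'(r_1)>0$ and $L$ is finite near $\kappa/h'(r_1)$. Then there is a constant $C$ such that
$$S(R)\geq\int_{r_1}^R\ell\Big(\frac{\kappa}{h'(t)}\Big)dt-C\quad\text{for all }R\in\mathcal C,\ R\geq r_1.$$
\end{corollary}

\begin{proof}
Take $P$ as in \eqref{eq:comparison}, so that $\int_{r_0}^tP\leq\log\sigma(t)+C_0$ for all $t\geq r_0$. Let $G(t)=-\Lambda'(h'(t))$ for $t\geq r_1$, with $\Lambda'$ the right derivative. Then $G$ is finite, nonnegative, nonincreasing, and locally constant outside $\mathcal C$. By convexity,
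$$\Lambda(h')\leq\Lambda(P)+G\cdot(P-h').$$
For $0<y<G(r_1)$, the set $\{t\in[r_1,R];\,G(t)>y\}$ is an interval with endpoints $r_1$ and some $t_y$. Here $t_y\in\mathcal C$, because $r_1,R\in\mathcal C$ and $G$ is locally constant outside $\mathcal C$. Therefore
$$\int_{r_1}^RG\cdot(P-h')\,dt=\int_0^{G(r_1)}\!\!\int_{r_1}^{t_y}(P-h')\,dt\,dy\leq G(r_1)\big(C_0+h(r_1)\big).$$
The second inequality in \eqref{eq:comparison} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $R_j\to+\infty$ with $\log\sigma(R_j)/R_j\to\beta$. In case (a), let $L$ be $0$ on $[0,c]$ and $+\infty$ beyond $c$, so that \eqref{eq:structure} holds in both (a) and (b). Let $0<\alpha<\sup_\Omega f$, and put $\kappa=a\alpha$ and $D=\Omega\cap\{f>\alpha\}$. Then $\mu(D)>0$ and, by Lemma \ref{lem:outflow}, $\Div X\geq\kappa$ on $D$ with no outflow. Theorem \ref{thm:comparison} gives $P$ with
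\begin{equation}\label{eq:P}
\int_{r_0}^RP\leq\log\sigma(R)+C_0,\qquad\int_{r_0}^R\Lambda(P)\leq S(R)-\alpha<+\infty.
\end{equation}
We must show that $\kappa\leq c\beta$ in (a), and that $\kappa\leq\kappa_*$ in (b).

\smallskip
\noindent(a) Since $\Lambda(P)$ is finite almost everywhere, $P\geq\kappa/c$. The first inequality in \eqref{eq:P} then gives $\beta\geq\kappa/c$.

\smallskip
\noindent(b) If $\beta=+\infty$, then $\mathcal C$ is unbounded and Corollary \ref{cor:growth} applies to any large $r_1\in\mathcal C$. As $S$ is bounded, $\ell(\kappa/h')\in L^1(+\infty)$, so $\kappa\leq\kappa_*$. If $\beta<+\infty$, then \eqref{eq:P} and Jensen's inequality give
$$\Lambda\Big(\frac{\log\sigma(R_j)+C_0}{R_j-r_0}\Big)\leq\frac{S(R_j)-\alpha}{R_j-r_0}\longrightarrow0,$$
whence $\Lambda(\beta)=0$. Thus $\beta>0$ and $\ell=0$ on $(0,\kappa/\beta]$. For each $0<\kappa'<\kappa$ we get $\ell(\kappa'/h'(t))=0$ for large $t$, and again $\kappa\leq\kappa_*$.

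\smallskip
\noindent(c) Write $E_\delta(t)=\ell(\delta t/\log\sigma(t))$. From $\log\sigma(2t)\geq h(2t)\geq th'(t)$ we get $E_{\kappa/2}(2t)\leq\ell(\kappa/h'(t))$ for every $\kappa>0$. So \eqref{eq:test} implies $\kappa_*=0$.

Conversely, let $E_\delta\in L^1(+\infty)$, and suppose first that $\mathcal C$ is unbounded. For $0<t\in\mathcal C$ we have $h'(t)\geq\log\sigma(t)/t$, so $\ell(\delta/(2h'(t)))\leq E_\delta(t)$. On a component $(t_1,t_2)$ of the complement of $\mathcal C$, $h'$ is a constant, and for $t$ in the right half of this interval
$$h'\geq\frac{\log\sigma(t_2)}{t_2}\geq\frac{\log\sigma(t)}{2t}.$$
Hence $\int_{t_1}^{t_2}\ell(\delta/(2h'))\leq2\int_{t_1}^{t_2}E_\delta$. Summing, we obtain $\kappa_*\geq\delta/2$.

If $\mathcal C$ is bounded, then $h'(t)=\beta<+\infty$ for large $t$. On $(R_j/2,R_j)$ we have $E_\delta\geq\ell(\delta R_j/(2\log\sigma(R_j)))$, so these numbers tend to zero. This forces $\beta>0$ and $\ell(\delta/(3\beta))=0$, whence $\kappa_*\geq\delta/3$.
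\end{proof}

We now show that Theorem \ref{thm:comparison} has a converse, and that $\kappa_*$ cannot be lowered. The examples are warped products, as is usual in this subject (cf. \cite{G99}).

\begin{theorem}\label{thm:sharp}
Let $L$ be a Young function, $\kappa>0$ and $n\geq2$.
\begin{enumerate}[$(a)$]
\item Let $r_0\geq0$, and let $P\geq0$ and $\ell(\kappa/P)$ be integrable on $(r_0,R)$ for every $R>r_0$. Then $\mathbb R\times\mathbb S^{n-1}$ carries a complete metric and smooth $f$ and $X$ such that $\Div X=\kappa$, $\langle\nabla f,X\rangle\geq L(|X|)$ and, for some $C$ and all $R>r_0$,
$$\log V(R)\leq\int_{r_0}^RP\,dt+C,\qquad\sup_{B(o,R)}f\leq\int_{r_0}^R\ell\Big(\frac\kappa P\Big)dt+C.$$
\item If $\kappa<\kappa_*$ and $a>0$, there is a smooth example in the standard case which satisfies the hypotheses of Theorem \ref{thm:main}$(b)$, with $\Omega=M^n$ and $\sup f=\kappa/a$.
\end{enumerate}
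\end{theorem}

\begin{proof}
(a) Extend $P$ to $\mathbb R$ by a constant at which $\Lambda$ is finite. Take a locally finite smooth partition of unity $\{\theta_i\}$ on $\mathbb R$, with compact supports, and mollifiers $\eta_i\geq0$ such that
$$\sum_i\int_{\mathbb R}\theta_i\big(|P*\eta_i-P|+|\Lambda(P)*\eta_i-\Lambda(P)|\big)dt\leq1.$$
The smooth functions
$$\tilde P=e^{-t^2}+\sum_i\theta_i\,(P*\eta_i)>0,\qquad Q=\sum_i\theta_i\,(\Lambda(P)*\eta_i)\geq0$$
differ from $P$ and $\Lambda(P)$ by integrable functions, and $\Lambda(\tilde P)\leq Q$ by Jensen's inequality. Let $v(t)=\exp\int_0^t\tilde P$, and consider the complete metric $dt^2+J(t)^2g_{\mathbb S^{n-1}}$, where $\vol(\mathbb S^{n-1})J^{n-1}=v'$. Put
$$X=\frac{\kappa}{\tilde P}\,\partial_t=\frac{\kappa v}{v'}\,\partial_t,\qquad f=\int_0^tQ.$$
Then $\Div X=\kappa$ and $\langle\nabla f,X\rangle=Q|X|\geq L(|X|)$. If $o\in\{t=0\}$, then $B(o,R)$ lies in $\{t<R\}$. This set has volume at most $v(R)$, and $f\leq\int_0^RQ$ on it.

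(b) Apply (a) with $P=h'$ and $r_0$ large. Then $V=O(e^h)=O(\sigma)$ and $f$ is bounded from above. Add a constant to $f$ so that $\sup f=\kappa/a$.
\end{proof}

We record two cases of Theorem \ref{thm:main} in the smooth setting of \cite{ACN}.

\begin{corollary}\label{cor:smooth}
Let $M$ be complete, $f$ and $X$ be smooth, and $K\subset M$ be a closed set whose complement is stable under the flow of $X$. Assume that $\langle\nabla f,X\rangle\geq0$ and $\Div X\geq af$ on $M\setminus K$, with $a>0$.
\begin{enumerate}[$(a)$]
\item If $|X|\leq c(r)$, where $c$ is positive and continuous and $1/c\notin L^1(+\infty)$, then on $M\setminus K$
$$af\leq\liminf_{t\to+\infty}\frac{\log V(t)}{\int_0^tds/c(s)}.$$
\item If $f$ is bounded from above, $\langle\nabla f,X\rangle\geq\varepsilon|X|^{p/(p-1)}$ on $M\setminus K$ for some $\varepsilon>0$ and $p>1$, and $(t/\log(e+V(t)))^{1/(p-1)}\notin L^1(+\infty)$, then $f\leq0$ on $M\setminus K$.
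\end{enumerate}
\end{corollary}

\begin{proof}
Use Lemma \ref{lem:outflow}(a) and Theorem \ref{thm:main}. For (a), let $\varrho(t)=\int_0^tds/c(s)$, $\rho=\varrho(r)$ and $\sigma(\varrho(t))=1+V(t)$. For (b), let $\rho=r$, $\sigma=1+V$ and $L(s)=\varepsilon s^{p/(p-1)}$.
\end{proof}

\begin{remark}
For unbounded $X$, the condition $\langle\nabla f,X\rangle\geq0$ alone is not enough, as $f\equiv1$ and $X(x)=x$ on $\mathbb R^n$ show. Nor can the upper bound on $f$ be dropped from Theorem \ref{thm:main}(b): take $f=e^{x_1}$ and $X=\nabla f$ on $\mathbb R^n$. For unbounded $f$, Theorems \ref{thm:comparison} and \ref{thm:sharp}(a) describe exactly, up to additive constants, which pairs of upper bounds for $\log V(R)$ and $\sup_{B(o,R)}f$ are compatible with \eqref{eq:structure} and $\Div X\geq\kappa$.
\end{remark}

\section{Liouville-type results for quasilinear operators}\label{sec:pde}

Let $M$ be connected, complete and noncompact, and let $p>1$. Let $\varphi$ be continuous on $[0,+\infty)$, with $\varphi(0)=0$ and $0<\varphi(t)\leq C(1+t^{p-1})$ for $t>0$, and set
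$$\Delta_\varphi u=\Div\Big(\varphi(|\nabla u|)\frac{\nabla u}{|\nabla u|}\Big).$$
The choice $\varphi(t)=t^{p-1}$ gives the $p$-Laplacian $\Delta_p$. Along this section, $W(t)$ stands for $V(t)$. If $\varphi(t)\leq Ct^{p-1}$ for all $t\geq0$, it may also stand for the $p$-capacity of $B(o,t)$. This is the infimum of $\int_M|\nabla\eta|^pdM$ over the compactly supported Lipschitz functions $\eta:M\to[0,1]$ which equal $1$ on $B(o,t)$.

\begin{theorem}\label{thm:pde}
Let $\chi>0$ and $\gamma\leq\chi+1$, and assume that
\begin{equation}\label{eq:W}
\begin{aligned}
\Big(\frac{t^{1-\gamma}}{\log(e+W(t))}\Big)^{1/\chi}&\notin L^1(+\infty)&&\text{if }\gamma<\chi+1,\\
\frac1t\Big(\frac{\log t}{\log(e+W(t))}\Big)^{1/\chi}&\notin L^1(+\infty)&&\text{if }\gamma=\chi+1.
\end{aligned}
\end{equation}
Let $\alpha<\tau$ be real numbers and $F:[\alpha,\tau)\to(0,+\infty)$ be continuous, with $\int_\alpha^\tau F^{-1/\chi}<+\infty$. Then there is no nonconstant $u\in C^0(M)\cap W^{1,p}_{\rm loc}(M)$ such that $u<\tau$ on $M$, the set $\Omega=\{u>\alpha\}$ is nonempty, and
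\begin{equation}\label{eq:pde}
\Delta_\varphi u\geq\frac{F(u)}{(1+r)^\gamma}\,\frac{\varphi(|\nabla u|)}{|\nabla u|^\chi}\quad\text{weakly on }\Omega.
\end{equation}
Here the right hand side is taken to be $0$ where $\nabla u=0$.
\end{theorem}

\begin{proof}
Suppose that $u$ exists, and write $b=(1+r)^{-\gamma}$. Let $w$ be the right hand side of \eqref{eq:pde} on $\Omega$, and $w=0$ elsewhere. Define
$$X=\frac{|\nabla u|^{\chi-1}\nabla u}{bF(u)}\ \text{ on }\{w>0\},\qquad f=\int_\alpha^{\max\{u,\alpha\}}F(s)^{-1/\chi}ds,$$
with $X=0$ on $\{w=0\}$. Then $f$ is bounded and lies in $W^{1,p}_{\rm loc}(M)$. On $\Omega$ we have $wX=\varphi(|\nabla u|)\nabla u/|\nabla u|$, so $w|X|\in L^{p/(p-1)}_{\rm loc}(M)$.

If $\xi$ is a test function on $M$ and $\zeta_j$ is as in Lemma \ref{lem:outflow}, then $\xi\zeta_j(u)$ has compact support in $\Omega$. We insert it in \eqref{eq:pde}, discard the term containing $\zeta_j'$ and let $j\to+\infty$, to get
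\begin{equation}\label{eq:flux}
\int_\Omega w\xi\,dM\leq-\int_\Omega\langle wX,\nabla\xi\rangle\,dM.
\end{equation}
Thus $w\in L^1_{\rm loc}(M)$ and, for $d\mu=w\,dM$, we have $\Div X\geq1$ on $\Omega$ with no outflow. Moreover $\mu(\Omega)>0$, since otherwise $(u-\alpha)_+$ would be a positive constant.

In the spirit of the intrinsic metrics of \cite{Sturm}, let $\rho=\varrho(r)$, where $\varrho(t)=\int_0^t(1+s)^{-\gamma/(\chi+1)}ds$. This function is proper and, on $\{w>0\}$,
$$\langle\nabla f,X\rangle=\frac{|\nabla u|^{\chi+1}}{bF(u)^{1+1/\chi}}=\big(|X||\nabla\rho|\big)^{1+1/\chi}.$$
So \eqref{eq:structure} holds with $L(s)=s^{1+1/\chi}$.

We estimate $\mu$ by a Caccioppoli argument. Let $\eta$ be as in the definition of the capacity of $B(o,t)$, and put
$$I=\int_\Omega\eta^{p-1}|\nabla\eta|\,\varphi(|\nabla u|)\,dM,\qquad c_0=p(\tau-\alpha).$$
Taking $\xi=\eta^p$ and $\xi=\eta^p(u-\alpha)_+$ in \eqref{eq:flux}, we obtain
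$$\mu(B(o,t))\leq pI,\qquad\int_\Omega\eta^p|\nabla u|\,\varphi(|\nabla u|)\,dM\leq c_0I.$$
By the second inequality, the set where $\eta|\nabla u|\geq2c_0|\nabla\eta|$ contributes at most $I/2$ to $I$. Outside it, $\eta^{p-1}\varphi(|\nabla u|)\leq C(1+(2c_0|\nabla\eta|)^{p-1})$. Hence
$$I\leq C_1\int_M\big(|\nabla\eta|+|\nabla\eta|^p\big)dM,$$
and the term $|\nabla\eta|$ is absent if $\varphi(t)\leq Ct^{p-1}$. For either meaning of $W$, it follows that $\mu(B(o,t))\leq C_2W(t+1)$.

Let $\tilde W(t)=e+\int_{t+1}^{t+2}W$, and define $\sigma$ by $\sigma(\varrho(t))=\tilde W(t)/\tilde W(0)$. Then $\Omega$ has volume growth like $\sigma$ with respect to $\mu$ and $\rho$, and $\log\sigma(\varrho(t))\leq\log(e+W(t+2))$. For large $t$, the function $\varrho^{1/\chi}\varrho'$ is comparable to $t^{(1-\gamma)/\chi}$ if $\gamma<\chi+1$, and to $t^{-1}(\log t)^{1/\chi}$ if $\gamma=\chi+1$. A change of variables thus shows that \eqref{eq:W} implies \eqref{eq:test}.

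Finally, add a constant to $f$ so that $\sup_\Omega f=1$. Then $\Div X\geq f$ on $\Omega$ with no outflow, and Theorem \ref{thm:main} gives $f\leq0$ on $\Omega$, a contradiction.
\end{proof}

\begin{remark}
For constant $F$, this is the weak maximum principle at infinity studied in \cite{BMPR} (see also \cite{BCMMPR}). There it is obtained under $\liminf t^{\gamma-\chi-1}\log V(t)<+\infty$ if $\gamma<\chi+1$, and under $\liminf\log V(t)/\log t<+\infty$ if $\gamma=\chi+1$. Each of these implies \eqref{eq:W}, as one sees by integrating over $(t_j/2,t_j)$ along a sequence realizing the lower limit. The converse fails, for \eqref{eq:W} allows $\log V(t)\sim t^{\chi+1-\gamma}(\log t)^\chi$ in the first case and $\log V(t)\sim(\log t)^{\chi+1}$ in the second.
\end{remark}

The next corollary extends to all $p>1$ the volume test of \cite{G86} and, on manifolds, the capacity test of \cite{DHLZ}.

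\begin{corollary}\label{cor:plap}
If $(t/\log(e+W(t)))^{1/(p-1)}\notin L^1(+\infty)$, then no $u\in C^0(M)\cap W^{1,p}_{\rm loc}(M)$ which is bounded from above satisfies $\Delta_pu\geq\kappa>0$ weakly on a nonempty set $\{u>\alpha\}$.

Conversely, if $(t/\log\sigma(t))^{1/(p-1)}\in L^1(+\infty)$, then some complete manifold with volume growth like $\sigma$ carries a smooth $u$, bounded from above, for which $\Delta_pu$ is a positive constant.
\end{corollary}

\begin{proof}
The first part is Theorem \ref{thm:pde} with $\chi=p-1$, $\gamma=0$, $F=\kappa$ and $\tau>\sup u$. For the second, let $L(s)=s^{p/(p-1)}$, so that $\kappa_*>0$ by Theorem \ref{thm:main}(c). In the example of Theorem \ref{thm:sharp}(b), put $u=\int_0^t(\kappa/\tilde P)^{1/(p-1)}$. Then $|\nabla u|^{p-2}\nabla u=X$, and $u$ is bounded from above because $0<u'\leq Q$.
\end{proof}

\begin{corollary}\label{cor:QSX}
Let $\chi=p-1-q>0$ and $\omega<\chi$, and assume that $(t/\log(e+W(t)))^{1/\chi}\notin L^1(+\infty)$. Then every positive weak solution $v\in C^0(M)\cap W^{1,p}_{\rm loc}(M)$ of
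$$-\Delta_pv\geq v^\omega|\nabla v|^q$$
is constant. In particular, this holds if $\log V(t)=O(t^{p-q}(\log t)^\chi)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:pde} to $u=-v$, with $\gamma=\tau=0$, $F(s)=(-s)^\omega$ and any $\alpha<\sup u$.
\end{proof}

\begin{remark}
In this range of exponents, Theorem 2.9 of \cite{QSX} assumes $\liminf t^{q-p}\log V(t)=0$. Proposition 2.12 there gives nonconstant solutions on models with $\log V(t)\sim t^{p-q}(\log t)^\theta$, for every $\theta>\chi$. The growth rates in between are left open in \cite{QSX}, apart from the case $p=2$, $q=0$. Corollary \ref{cor:QSX} shows that $\theta=\chi$ is the exact threshold.
\end{remark}

\section{Bernstein-type results for hypersurfaces}\label{sec:bernstein}

Let $\overline M^{n+1}$ be an oriented Riemannian manifold with a Killing vector field $Y$ of unit norm. Let $M^n$ be a connected, complete noncompact hypersurface immersed in $\overline M$, with unit normal $N$, Weingarten operator $A$ and support function $\eta=\langle N,Y\rangle$. We denote by $S_k$ the $k$-th elementary symmetric function of the principal curvatures, and by $T_0=I$, $T_k=S_kI-AT_{k-1}$ the Newton transformations. One calls $Y$ a {\em canonical direction} if its tangential part $Y^\top$ is a principal direction wherever it does not vanish.

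Throughout this section we assume that $Y$ is parallel or a canonical direction, and that $S_k$ is constant. We also assume either that $k=1$ and $\overline M$ is Einstein, or that $1\leq k<n$ and $\overline M$ has constant sectional curvature. Under these assumptions, it is computed in the proofs of Theorems 3.1 and 3.5 of \cite{ACN} that $f=1-\eta$ and $X=AT_{k-1}Y^\top$ satisfy
\begin{equation}\label{eq:ACN}
\langle\nabla f,X\rangle=\langle T_{k-1}AY^\top,AY^\top\rangle,\qquad\Div X=\eta\tr(A^2T_{k-1}).
\end{equation}

\begin{theorem}\label{thm:bernstein}
Assume that $0\leq T_{k-1}\leq C(1+r)^\gamma I$ and $t^{1-\gamma}/\log(e+V(t))\notin L^1(+\infty)$, for some $C>0$ and $0\leq\gamma<2$. If, for some $a>0$,
$$\eta\geq\frac{a}{\tr(A^2T_{k-1})+a}\quad\text{on }M,$$
then $N=Y$ along $M$, and $M$ is totally geodesic.
\end{theorem}

\begin{proof}
By \eqref{eq:ACN}, we have $\Div X\geq af$ and $|X|^2\leq C(1+r)^\gamma\langle\nabla f,X\rangle$. Let $\varrho(t)=(1+t)^{1-\gamma/2}-1$ and $\rho=\varrho(r)$. Then \eqref{eq:structure} holds with $L(s)=s^2/C$. With $\sigma(\varrho(t))=1+V(t)$, the volume hypothesis gives \eqref{eq:test}. Since $0\leq f\leq2$, Theorem \ref{thm:main} yields $f\equiv0$, that is, $N=Y$. Then $A$ is both symmetric and, by Killing's equation, skew-symmetric, so $A=0$.
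\end{proof}

Theorem 3.5 of \cite{ACN} is the case of $a=1$, bounded $A$ and polynomial volume growth. For $k=1$ the bound on $T_0=I$ is automatic, and we get the following extension of Theorem 3.1 of \cite{ACN}, with no bound on $A$.

\begin{corollary}
Let $\overline M$ be Einstein, $M$ have constant mean curvature, and $Y$ be parallel or a canonical direction. If $t/\log(e+V(t))\notin L^1(+\infty)$ and $\eta\geq a/(|A|^2+a)$ for some $a>0$, then $M$ is totally geodesic and orthogonal to $Y$.
\end{corollary}

When $Y$ is parallel one has $X=\nabla f$, and that case of the corollary can also be deduced from \cite{G86} and \cite{PRS03}.

\section{On the size of graphs with positive mean curvature}\label{sec:graphs}

Let $M^n$ be connected, complete and noncompact, with $n\geq2$. The mean curvature $H$ of the graph of $u\in C^2(M)$ in $M\times\mathbb R$ is given by $nH=\Div X$, where $X=\nabla u/\sqrt{1+|\nabla u|^2}$. It is classical that $nH\geq\kappa>0$ on $M$ forces the Cheeger constant of $M$, and hence its exponential growth rate, to be at least $\kappa$ (cf. \cite{Salavessa}). Above that rate such graphs may exist, and our last result says how high they must rise.

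\begin{theorem}\label{thm:graphs}
Let $h$ be convex and nondecreasing on $[0,+\infty)$, with $h(0)=0$ and $h'(r_1)>\kappa>0$ for some $r_1>0$. Assume that $V(t)=O(e^{h(t)})$, and that $nH\geq\kappa$ on a nonempty set $\{u>\alpha\}$. Then there is a constant $C$ such that
$$\sup_{B(o,R)}u\geq\int_{r_1}^R\frac{\kappa\,dt}{\sqrt{h'(t)^2-\kappa^2}}-C\quad\text{for all }R\geq r_1.$$
For each such $h$ and $\kappa$, equality holds up to a bounded term for some entire graph with $nH\equiv\kappa$ over a complete manifold with $V=O(e^h)$.
\end{theorem}

\begin{proof}
We have $\langle\nabla u,X\rangle=L(|X|)$, for the Young function given by $L(s)=s^2/\sqrt{1-s^2}$ on $[0,1)$ and $L=+\infty$ on $[1,+\infty)$. Here $\Lambda(x)=\kappa/\sqrt{x^2-\kappa^2}$ for $x>\kappa$. By Lemma \ref{lem:outflow}, $\Div X\geq\kappa$ on $D=\{u>\alpha\}$ with no outflow. Enlarging $r_1$ only changes the constant $C$, and $\mathcal C=[0,+\infty)$ for $\sigma=e^h$. So the estimate follows from Corollary \ref{cor:growth}.

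For the last assertion, take the example of Theorem \ref{thm:sharp}(a) with $P=h'$ on $(r_1,+\infty)$. Since $\Lambda(\tilde P)\leq Q<+\infty$, we have $\tilde P>\kappa$, and $u=\int_0^t\Lambda(\tilde P)$ is smooth. It satisfies $\nabla u/\sqrt{1+|\nabla u|^2}=(\kappa/\tilde P)\partial_t$, so $nH\equiv\kappa$. Finally, $0<u'\leq Q$ gives the reverse inequality.
\end{proof}

For instance, if $V(t)=O(e^{bt^2})$ with $b>0$, then $\sup_{B(o,R)}u\geq\frac{\kappa}{2b}\log R-C$ for large $R$, and the coefficient $\frac\kappa{2b}$ is optimal.

\end{document}
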